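\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The quantum mean field limit, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pickl's theorem on the derivation of the Hartree equation, with the same hypotheses and the same constant. The derivative of the counting functional is bounded in one step by the fluctuation of the potential felt by a single particle. This fluctuation is then estimated as in the weak law of large numbers, by adding the other particles one by one. The argument needs no weights and no splitting of the interaction into cases, and it does not depend on permutation symmetry.
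\end{abstract}

\section{Introduction}

A large condensate of weakly interacting bosons evolves approximately according to the Hartree equation. This has been proved by means of hierarchies \cite{spohn,erdosyau}, graph expansions \cite{fks} and coherent states \cite{rs}. The most elementary route is due to Pickl \cite{pickl}, who showed that the fraction $\alpha$ of particles outside the condensate obeys a Gr\"onwall inequality.

Pickl's inequality has since been reproved and extended many times, for instance in \cite{kp,bg,lw,kolokoltsov}. These proofs split $\dot\alpha$ into several terms and use a different argument for each. We show that no splitting is needed: the inequality follows from an induction on the number of particles, in which a single cross term has to be estimated.

The setting is that of \cite[Section 3]{pickl}. The wave function $\Psi^t\in L^2(\R^{3N})$ solves
\begin{equation}\label{schroe}
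i\dot\Psi^t=H_N\Psi^t,\qquad
H_N=\sum_{j=1}^N\big(-\Delta_j+A^t(x_j)\big)+\frac1N\sum_{j<k}v(x_j-x_k),
\end{equation}
where the external potential $A^t$ is real and the interaction $v$ is real and even. We compare it with a solution $\phi^t\in L^2(\R^3)$ of the Hartree equation
\begin{equation}\label{hartree}
i\dot\phi^t=h\phi^t,\qquad h=-\Delta+A^t+v\star|\phi^t|^2 .
\end{equation}
All wave functions are normalized.

The idea is the following. The first particle feels the potential $N^{-1}\sum_{k\geq2}v(x_1-x_k)$. If the positions $x_k$ were independent with density $|\phi|^2$, this would differ from the mean field by $O(N^{-1/2})$ in mean square, because the cross terms in the variance would vanish. The positions are not independent. But any \emph{one} of them can be made independent of the rest by projecting that particle onto $\phi$, and this changes the wave function by only $\sqrt\alpha$. It turns out that one such projection at a time is enough.

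\section{The strategy}

We use Pickl's projectors and his counting functional.

\begin{definition}
Let $p_j=|\phi(x_j)\rangle\langle\phi(x_j)|$ be the orthogonal projector in $L^2(\R^{3N})$ which puts the $j$-th particle into the state $\phi$. Let $q_j=1-p_j$ and
$$\alpha_N(\Psi,\phi):=\frac1N\sum_{j=1}^N\|q_j\Psi\|^2 .$$
\end{definition}

This is the functional of \cite{pickl} with the weight $k/N$, since the operator called $P_{N,k}^\phi$ there is the spectral projector of $\sum_jq_j$ for the eigenvalue $k$. For symmetric $\Psi$ we have $\|q_j\Psi\|^2=\alpha_N(\Psi,\phi)$ for every $j$.

Next we write the deviation from the mean field as a sum with one term for each particle.

\begin{definition}
Let $v\in L^{2r}$ and $\phi\in L^2\cap L^{2s}$, where $r\geq1$ and $\frac1r+\frac1s=1$. Put $M:=\|v\|_{2r}\|\phi\|_{2s}$ and $\bar v:=v\star|\phi|^2$, and define the real functions
$$w_1:=-\bar v(x_1),\qquad w_k:=v(x_1-x_k)-\bar v(x_1)\quad(k\geq2),\qquad S_n:=\sum_{k=1}^nw_k .$$
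\end{definition}

We need two facts about these functions:
\begin{align}
\int w_k\,|\phi(x_k)|^2\,dx_k&=0\qquad(k\geq2),\label{centred}\\
\|w_kp_1\|_{\mathrm{op}}&\leq2M\qquad(k\geq1).\label{bounded}
\end{align}
The first is the definition of $\bar v$. For the second, H\"older's inequality gives $\|v(\cdot-y)\phi\|_2\leq M$ for all $y$. Integrating over $x_1$ first, we get $\|v(x_1-x_k)p_1\|_{\mathrm{op}}\leq M$, and Schwarz's inequality gives $|\bar v|\leq M$.

\subsection{Control of $\alpha$}

Take $\Psi=\Psi^t$ and $\phi=\phi^t$. Then $H_N=h_1+N^{-1}S_N+H'$, where $h_1$ is $h$ acting on $x_1$ and $H'$ does not involve $x_1$. Since $i\dot p_1=[h_1,p_1]$ and $[H',p_1]=0$, the product rule gives
\begin{equation}\label{derivative}
\frac{d}{dt}\|q_1\Psi\|^2=-\frac iN\langle\Psi,[S_N,p_1]\Psi\rangle
=\frac2N\im\langle q_1\Psi,S_Np_1\Psi\rangle .
\end{equation}
In the last step we used that $\langle p_1\Psi,S_Np_1\Psi\rangle$ is real. The factor $q_1\Psi$ has norm $\sqrt\alpha$. It therefore suffices to show that $N^{-1}\|S_Np_1\Psi\|$ is at most of order $\sqrt\alpha+N^{-1/2}$, which is a law of large numbers.

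\subsection{Comparison with earlier proofs}

Formula \eqref{derivative} is also the starting point of \cite{pickl}. There symmetry is used to replace $N^{-1}S_N$ by $V=(1-N^{-1})v(x_1-x_2)-\bar v(x_1)$, and $1=p_2+q_2$ is inserted on both sides. One is left with the expectations of
$$q_1p_2Vp_1p_2,\qquad q_1p_2Vp_1q_2,\qquad q_1q_2Vp_1q_2,\qquad q_1q_2Vp_1p_2 .$$
The first is $O(N^{-1})$ by cancellation against the mean field. The second is real, as one sees by exchanging $x_1$ and $x_2$. The third has a $q$ on each side and is $O(\alpha)$. The fourth is the difficult one: both $q$'s stand on the same side, so a direct estimate gives only $\sqrt\alpha$.

In \cite{pickl,kp} the fourth term is handled by inserting a power of $\sum_jq_j$ together with its inverse. A shorter treatment averages over the second particle, applies Schwarz's inequality, and redistributes the $q$'s in the off-diagonal part of the resulting double sum; see e.g.\ \cite{pp,jlp}. Combined with the arguments for the other three terms, this gives the simplest earlier proof that we know, and the one closest to ours.

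We apply Schwarz's inequality to \eqref{derivative} as a whole. The norm that remains can be estimated in terms of itself, with one particle fewer. This has three advantages.
\begin{itemize}
\item One estimate, \eqref{cross} below, replaces the four cases.
\item That estimate has to produce only one factor $\sqrt\alpha$, since the induction hypothesis supplies the other. The difficult term never arises.
\item There are no weights, no double sums and no exchanges of particles.
\end{itemize}

The general ideas behind this are familiar. The reduction of a mean field limit to a law of large numbers is classical for diffusions \cite{sznitman}, and the role of fluctuations around the mean field is stressed in \cite{pp}. Comparing a measure with a product measure one coordinate at a time is standard in probability, see e.g.\ \cite{marton}. The inequality in \eqref{cross} is a version of the usual bound of total variation by Hellinger distance. We have not found the resulting proof in the literature.

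\section{The Hartree equation}

The following is Theorem 3.1 of \cite{pickl}. We write $\alpha(t):=\alpha_N(\Psi^t,\phi^t)$.

\begin{theorem}\label{main}
Let $v\in L^{2r}$ for some $r\geq1$, let $s=\frac r{r-1}$, and let $A^t$ be a time dependent potential. Let $\Psi^t$ be a symmetric solution of \eqref{schroe}, and let $\phi^t$ be a solution of \eqref{hartree} with $\|\phi^t\|_{2s}<\infty$. Then for $t\geq0$
$$\alpha(t)\leq e^{\int_0^tC^\tau d\tau}\,\alpha(0)+\Big(e^{\int_0^tC^\tau d\tau}-1\Big)N^{-1},
\qquad C^t:=10\,\|v\|_{2r}\|\phi^t\|_{2s}.$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Symmetry can be dropped. After relabelling, \eqref{derivative} and Lemma \ref{lln} apply to each particle in turn. Averaging over the particles and using $N^{-1}\sum_j\|q_j\Psi\|\leq\sqrt\alpha$, one obtains \eqref{gronwall} again.

\item As in \cite{pickl}, the solutions are assumed to exist, and the equations enter only through the product rule \eqref{derivative}. It holds for strong solutions, and also for solutions in the form sense as in \cite{kp}. Indeed, let $X\subset H^1$ be a common form domain of the operators $-\Delta+A^t$, let $X_N$ be the corresponding $N$-particle space, and suppose that $\phi\in C(X)\cap C^1(X^*)$ and $\Psi\in C(X_N)\cap C^1(X_N^*)$. Then $\chi:=\int\overline{\phi(x_1)}\Psi\,dx_1$ lies in $C(X_{N-1})\cap C^1(X_{N-1}^*)$ and solves
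$$i\dot\chi=H'\chi+N^{-1}\int\overline{\phi(x_1)}\,S_N\Psi\,dx_1 .$$
Since $\|q_1\Psi\|^2=1-\|\chi\|^2$ and $\frac d{dt}\|\chi\|^2=2\im\langle\chi,i\dot\chi\rangle$, this gives \eqref{derivative}.
\end{enumerate}
\end{remark}

The theorem rests on the following law of large numbers, which does not involve the dynamics.

\begin{lemma}\label{lln}
For every normalized $\Psi\in L^2(\R^{3N})$ and every $1\leq n\leq N$,
$$\|S_np_1\Psi\|\leq2M\big(\sqrt n+2b_n\big),\qquad\text{where }\;b_n:=\sum_{k=2}^n\|q_k\Psi\| .$$
\end{lemma}

Let us first deduce the theorem. For symmetric $\Psi$ we have $b_N\leq N\sqrt\alpha$. Hence \eqref{derivative}, Schwarz's inequality and the lemma give
\begin{equation}\label{gronwall}
|\dot\alpha|\leq\frac2N\sqrt\alpha\,\|S_Np_1\Psi\|
\leq8M\alpha+4M\sqrt{\alpha/N}\leq10M\big(\alpha+N^{-1}\big),
\end{equation}
where we used $2\sqrt{\alpha/N}\leq\alpha+N^{-1}$. Since $10M=C^t$, Gr\"onwall's lemma yields
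$$\alpha(t)+N^{-1}\leq e^{\int_0^tC^\tau d\tau}\big(\alpha(0)+N^{-1}\big),$$
which is Theorem \ref{main}.

\begin{proof}[Proof of Lemma \ref{lln}]
Put $\Phi:=p_1\Psi$. We use induction on $n$. The case $n=1$ is \eqref{bounded}. For $n\geq2$,
$$\|S_n\Phi\|^2=\|S_{n-1}\Phi\|^2+2\int S_{n-1}w_n|\Phi|^2+\|w_n\Phi\|^2 .$$
All integrals in this proof converge absolutely by \eqref{bounded}, because $\Phi$, $p_n\Phi$ and $q_n\Phi$ lie in the range of $p_1$.

The function $S_{n-1}$ does not depend on $x_n$, and $|p_n\Phi|^2$ depends on $x_n$ only through the factor $|\phi(x_n)|^2$. So $\int S_{n-1}w_n|p_n\Phi|^2=0$ by \eqref{centred}. We subtract this from the cross term and use the pointwise bound $\big||\Phi|^2-|p_n\Phi|^2\big|\leq|q_n\Phi|\,(|\Phi|+|p_n\Phi|)$:
\begin{equation}\label{cross}
\begin{aligned}
\int S_{n-1}w_n|\Phi|^2&=\int S_{n-1}w_n\big(|\Phi|^2-|p_n\Phi|^2\big)\\
&\leq\|w_nq_n\Phi\|\,\big(\|S_{n-1}\Phi\|+\|S_{n-1}p_n\Phi\|\big)\\
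&\leq4M\,\|q_n\Psi\|\,\|S_{n-1}\Phi\| .
\end{aligned}
\end{equation}
The last step holds because $\|w_nq_n\Phi\|=\|w_np_1q_n\Psi\|\leq2M\|q_n\Psi\|$ and because $p_n$ commutes with $S_{n-1}$.

Finally $\|w_n\Phi\|\leq2M$ by \eqref{bounded}. Completing the square and using the induction hypothesis, we obtain
\begin{align*}
\|S_n\Phi\|^2&\leq\big(\|S_{n-1}\Phi\|+4M\|q_n\Psi\|\big)^2+4M^2\\
&\leq4M^2\Big(\big(\sqrt{n-1}+2b_n\big)^2+1\Big)\leq4M^2\big(\sqrt n+2b_n\big)^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
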